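# Sharp Critical Values for Repeated Sample Splitting with Arbitrary Learners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many tests learn a direction on one part of the sample, evaluate it on the rest, and combine the results over random splits. Their validity currently rests on worst-case corrections or on restrictions on how the statistics behave across splits. This paper determines the smallest critical values that are valid for all learners, up to an error that vanishes as the level $\alpha$ tends to zero. Only asymptotic linearity on the test sample is required. If a share $\pi$ of the data is used for testing, the sharp critical value for the average statistic is $z_\alpha-\sqrt{(1-\pi)\log\log(1/\alpha)}+o(1)$. For every monotone trimmed rule it is $z_\alpha-\kappa+o(1)$ with an explicit constant $\kappa$. With $B$ splits, comparing the average of scalar statistics with $z_\alpha$ has worst-case size $\alpha(\log(1/\alpha))^{-(B-1)/2+o(1)}$. This proves, at all sufficiently small levels, the conservativeness of averaging anticipated by Lundborg, Kim, Shah and Samworth. In each case, a learner that picks the best of many independent candidates is least favorable.

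## 1 Introduction

Sample splitting makes machine learning compatible with classical tests. A researcher may search the training sample in any way for treatment effect heterogeneity or for a relevant predictor, and still compare the held-out $t$-statistic with a normal quantile. Because the outcome depends on the split, the procedure is usually repeated and the results are combined.

How to calibrate the combined statistic is unresolved. Lundborg et al. (2024) compare the average statistic with the normal quantile and expect this to be conservative. Chernozhukov et al. (2025) report the median $p$-value. They justify it by a concentration condition for which, as they note, general primitive conditions are hard to give. Exchangeability of the splits cannot justify either rule, since it allows size $2\alpha$. What is missing is a description of the dependence that a learner can actually create across random splits.

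This paper gives such a description in the tail and derives three sharp results from it.

1. The average over all splits has worst-case critical value $z_\alpha-\sqrt{(1-\pi)\log\log(1/\alpha)}+o(1)$.
2. Every monotone trimmed rule has worst-case critical value $z_\alpha-\kappa+o(1)$, where $\kappa$ solves a one-dimensional optimization problem. For the median of half splits, $\kappa\approx0.954$.
3. With finitely many splits, each additional split that must reject lowers the worst-case size by a factor $(\log(1/\alpha))^{1/2+o(1)}$.

The usual corrections therefore point in the wrong direction at small levels. The available gain is nevertheless limited. For a learner that ignores its training sample, the average could be compared with $\sqrt\pi z_\alpha$, whereas validity for all learners requires $(1-o(1))z_\alpha$.

The main tool is a hybrid statistic that uses the scores of one split on some test observations and the scores of a second split on the others. It obeys the same Gaussian tail bound as an ordinary test statistic. This forces splits with very large statistics to have learned almost the same scores. The remaining variation across those splits is Gaussian and outside the learner's control.

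All results let $n\to\infty$ first and $\alpha\to0$ second. They do not establish validity at a specified level such as $0.05$.

Section 2 reviews related work and Section 3 describes the least favorable learner. Section 4 states the results, Section 5 treats special cases and limits, and Section 6 concludes. Proofs are in the Appendix.

## 2 Literature

Testing by data splitting goes back at least to Cox (1975), whose example already selects the largest of several means. Corrections valid under arbitrary dependence are due to Rüger (1978) and Rüschendorf (1982). They were developed further by Meinshausen et al. (2009), DiCiccio et al. (2020), and Vovk and Wang (2020). Choi and Kim (2023) and Guo and Shah (2025) show that exchangeability does not remove the factor two for averages of $p$-values and of $z$-statistics, respectively. Our bounds improve on these because they use the randomness of the split and the linearity of the statistic.

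A second line of work restricts the joint behavior of the splits. Besides the condition of Chernozhukov et al. (2025), this includes the central limit theory of Fava (2025) and the subsampling calibration of Guo and Shah (2025), which requires a limit law for the combined statistic. Wager (2024) instead changes the procedure to a sequential one. We keep the original procedure and impose no stability or convergence on the learner.

The closest worst-case analysis we know is the preprint arXiv:2612.42377 on standard errors in cross-validation. It considers learners that choose among many options and reports numerical searches for the worst learner, which it describes as lower bounds. We obtain matching upper and lower bounds in the small-level limit.

Gaining on Markov's inequality after random smoothing is also the theme of Talagrand's convolution conjecture (Eldan and Lee, 2018), although we use no result from that literature. Our only non-classical input is the reverse hypercontractive inequality of Mossel et al. (2013).

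## 3 Motivating Example

Consider an experiment in which the treatment, the outcome and $M$ covariates are independent random signs. Let $W_{ij}$ be the product of the treatment, the outcome and covariate $j$ for unit $i$. The learner selects the covariate $J$ with the largest training sum of $W_{ij}$. The test statistic is the standardized test sum of $W_{iJ}$.

Put $\rho=\sqrt{1-\pi}$. In large samples the standardized training and test sums are
$$
\rho G_j-\sqrt\pi N_j\qquad\text{and}\qquad \sqrt\pi G_j+\rho N_j, \tag{1}
$$
where all $G_j,N_j$ are independent standard normal. The vector $G$ is determined by the data and $N$ by the split.

Suppose one $G_j$ is unusually large. A split with large $N_j$ moves this chance pattern into the test sample, but thereby removes it from the training sample. For large $M$, the learner finds $j$ essentially when $N_j$ is below some cutoff $t$. Across splits, the statistic then looks like
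$$
a-\rho(t-N_j)\quad\text{if }N_j\le t, \tag{2}
$$
and is far smaller otherwise. Appendix B shows that, for suitable $M$, such data sets occur with probability roughly $e^{-a^2/2}$. The next section shows that no learner does better.

## 4 Framework and Main Results

### 4.1 Framework

Fix $\pi\in(0,1)$. We consider either one-sided tests, with $d=1$ and $g(x)=x$, or two-sided and Wald tests, with $g(x)=\|x\|$ on $\mathbb R^d$. Let $\bar F(z)=P(g(\zeta)\ge z)$ for $\zeta\sim\mathcal N(0,I_d)$, and define $z_\alpha$ by $\bar F(z_\alpha)=\alpha$. In all cases $z_\alpha=\sqrt{2\log(1/\alpha)}+o(1)$.

The observations $W=(W_1,\dots,W_n)$ are independent, and their laws may depend on $i$ and $n$. A split $S=(T,U)$ is independent of $W$. It consists of a uniformly random test set $T$ of size $\lfloor\pi n\rfloor$ and an independent seed $U$. The statistic is $Z=Z_n(W,S)$. Write $\mathcal F=\sigma(S,W_{T^c})$ for the learner's information.

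**Assumption A (Linearity on the Test Sample).** *There are scores $\xi_i=\psi_{n,i}(W_i;S,W_{T^c})\in\mathbb R^d$, equal to zero for $i\notin T$, such that:*

- *A.1 (Normalization) $E[\xi_i\mid\mathcal F]=0$ and $\sum_iE[\xi_i\xi_i'\mid\mathcal F]=I_d$.*
- *A.2 (Lindeberg Condition) $\sum_iE[\|\xi_i\|^2\mathbb 1(\|\xi_i\|>\varepsilon)]\to0$ for every $\varepsilon>0$.*
- *A.3 (Remainder) $Z\le g(\sum_i\xi_i)+r_n$, where $0\le r_n=o_P(1)$.*

These are the conditions ordinarily used to justify a single split under the null hypothesis. The scores may depend on the training data in any measurable way.

The distribution of $Z$ across splits is described by
$$
f(x)=P(Z\ge x\mid W),\qquad q(\gamma)=\sup\{x:f(x)\ge\gamma\}.
$$
The *worst-case size* of a test is the supremum of $\limsup_nP(\text{reject})$ over all sequences of laws and learners satisfying Assumption A. For a combined statistic, the *sharp critical value* $c_\alpha$ is the infimum of all $c$ such that rejecting when the statistic is at least $c$ has worst-case size at most $\alpha$.

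### 4.2 The Least Favorable Distribution Across Splits

The first result states that (2) bounds every learner.

**Proposition 4.1.** *There are constants $C$ and $a_0$, depending only on $(\pi,d)$, with the following property. Let $a\ge a_0$, $\ell=\log a$ and $K\in[\ell^6/a,\,a/\ell^6]$. Put*
$$
\omega=\min(K,1)/\ell^2,\qquad \sigma_a=\rho(1-\ell^{-2}).
$$
*Under Assumption A, for all large $n$ and all $W$ outside an event of probability at most $\frac12e^{-a^2/2}$, there is $t\in[-\infty,\infty)$ such that*
$$
f(a-u)\le\left[\Phi(t)-\Phi\!\left(t-\frac{u+C\omega}{\sigma_a}\right)\right]_++\frac6{a^2}\qquad\text{for all }u\le K. \tag{3}
$$

### 4.3 Combining All Splits

**Theorem 4.2 (Average).** *Strengthen A.3 to $E[r_n]\to0$. As $\alpha\to0$, the sharp critical value of $E[Z\mid W]$ is*
$$
c_\alpha=z_\alpha-\sqrt{(1-\pi)\log\log(1/\alpha)}+o(1).
$$

The stronger remainder condition prevents a vanishing share of splits from driving the average. It holds automatically, for a suitable $r_n$, if $Z$ is capped at any fixed constant.

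Next fix $\gamma_0\in(0,1/2]$. A *trimmed rule* is a monotone real functional $\mathcal A$ of $q$ restricted to $[\gamma_0,1-\gamma_0]$, with $\mathcal A(0)=0$ and $\mathcal A(q+x)=\mathcal A(q)+x$ for constants $x$. Examples are quantiles, trimmed and winsorized means, and maxima of shifted quantiles. We extend $\mathcal A$ to functions taking the value $-\infty$ by $\mathcal A(q)=\lim_{L\to\infty}\mathcal A(q\vee-L)$. Define
$$
h_t(\gamma)=\begin{cases}\rho\,[\Phi^{-1}(\Phi(t)-\gamma)-t],&\gamma<\Phi(t),\\-\infty,&\gamma\ge\Phi(t),\end{cases}
\qquad \kappa(\mathcal A)=-\sup_{t\in\mathbb R}\mathcal A(h_t).
$$

**Theorem 4.3 (Trimmed Rules).** *For every trimmed rule, $0<\kappa(\mathcal A)<\infty$. As $\alpha\to0$, the sharp critical value of $\mathcal A(q)$ is*
$$
c_\alpha=z_\alpha-\kappa(\mathcal A)+o(1).
$$

The difference between the two theorems is visible in (2). A trimmed rule tolerates a fixed share of splits on which the learner misses the pattern. For the average, each miss costs about $z_\alpha$, so misses must be rare and the cutoff $t$ must grow.

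### 4.4 Combining Finitely Many Splits

Let $Z_1,\dots,Z_B$ come from independent splits of the same data, and let $\bar Z_B$ be their average.

**Theorem 4.4 (Finitely Many Splits).** *Fix $2\le r\le B$ and let $d=1$. As $\alpha\to0$, rejecting when at least $r$ of the $Z_b$ reach $z_\alpha$ has worst-case size*
$$
\alpha\,(\log(1/\alpha))^{-(r-1)/2+o(1)}.
$$
*Rejecting when $\bar Z_B\ge z_\alpha$ has the same worst-case size with $r=B$. For $d>1$ these expressions are upper bounds.*

**Corollary 4.5.** *There is $\alpha_0=\alpha_0(\pi,d)>0$ such that, for all $\alpha\le\alpha_0$, the following tests have worst-case size at most $\alpha$:*

- *rejecting when $\bar Z_B\ge z_\alpha$, for any $B\ge2$;*
- *rejecting when at least half of the $Z_b$ reach $z_\alpha$, for any $B\ge3$.*

## 5 Special Cases and Limits

### 5.1 Quantiles

For $\mathcal A(q)=q(\gamma)$, the number $\kappa/\rho$ is the length of the shortest interval with standard normal probability $\gamma$. Hence
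$$
\kappa=2\sqrt{1-\pi}\;\Phi^{-1}\!\left(\frac{1+\gamma}2\right).
$$
For $\gamma=\pi=1/2$ this is approximately $0.954$.

### 5.2 Tests of Effect Heterogeneity

In a randomized experiment, let $\Gamma_i$ be the inverse probability weighted outcome, so that $E[\Gamma_i\mid X_i]$ is the conditional treatment effect. Under the null hypothesis this effect is a constant $\tau$. Regress $\Gamma_i$ on an intercept and a learned proxy $s(X_i)$ in the test sample. The robust $t$-statistic has scores proportional to
$$
(\Gamma_i-\tau)\,\big(s(X_i)-E[s(X_i)\mid\mathcal F]\big).
$$
Assumption A holds by the usual least squares expansion if $\operatorname{Var}(\Gamma_i\mid X_i)$ is bounded below, $E[\Gamma_i^4\mid X_i]$ is bounded, and the proxy is nonconstant with bounded kurtosis given $\mathcal F$.

### 5.3 Two Restrictions That Cannot Be Dropped

*Linearity.* Let the $W_i$ and $U$ be uniform on $[0,1]$, and put $V=\sum_iW_i\bmod1$. Define $p=V$ if $V>2\alpha$, and $p=(V+2\alpha U)\bmod 2\alpha$ otherwise. Then $p$ is uniform given $\mathcal F$, but its median across splits is at most $\alpha$ with probability $2\alpha$. Conditional validity of each split is therefore not enough.

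*Dependence of $\alpha_0$ on $\pi$.* Take a scalar score and let the learner choose its sign from the training sum. With the notation of (1), given $|G|=x$, the limiting share of splits with $Z\ge z$ is at least
$$
\Phi(\rho x/\sqrt\pi)-\Phi\big((z-\sqrt\pi x)/\rho\big).
$$
For fixed $x>z>0$, this exceeds $1/2$ when $\pi$ is close to one. Thus, at every fixed $\alpha<1/2$, the worst-case size of the uncorrected one-sided median tends to the Markov bound $2\alpha$ as $\pi\to1$.

## 6 Concluding Remarks

At small levels, a learner that selects the best of many candidates is the worst case for all rules considered here. This identifies how much of the conventional correction is unnecessary, and how far a fixed critical value can be lowered.

The constants in the proofs are not designed for numerical use, and the expansions should not be applied at conventional levels without further analysis. Whether the uncorrected average or median of half splits is valid at $\alpha=0.05$ for every learner is not decided here.

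## References

Chernozhukov, V., Demirer, M., Duflo, E., and Fernández-Val, I. (2025). Generic machine learning inference on heterogeneous treatment effects in randomized experiments. *Econometrica*. arXiv:1712.04802.

Choi, W., and Kim, I. (2023). Averaging p-values under exchangeability. *Statistics & Probability Letters*.

Cox, D. R. (1975). A note on data-splitting for the evaluation of significance levels. *Biometrika*.

DiCiccio, C., DiCiccio, T., and Romano, J. (2020). Exact tests via multiple data splitting. *Statistics & Probability Letters*.

Eldan, R., and Lee, J. (2018). Regularization under diffusion and anticoncentration of the information content. *Duke Mathematical Journal*.

Fava, B. (2025). Training and testing with multiple splits. arXiv:2511.04957.

Guo, F. R., and Shah, R. (2025). Rank-transformed subsampling. *Journal of the Royal Statistical Society B*. arXiv:2301.02739.

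*How wrong can the standard error of cross-validation be?* Preprint, arXiv:2612.42377.

Lundborg, A., Kim, I., Shah, R., and Samworth, R. (2024). The projected covariance measure for assumption-lean variable significance testing. *Annals of Statistics*. arXiv:2211.02039.

Meinshausen, N., Meier, L., and Bühlmann, P. (2009). P-values for high-dimensional regression. *Journal of the American Statistical Association*.

Mossel, E., Oleszkiewicz, K., and Sen, A. (2013). On reverse hypercontractivity. *Geometric and Functional Analysis*. arXiv:1108.1210.

Rüger, B. (1978). Das maximale Signifikanzniveau des Tests "Lehne $H_0$ ab, wenn $k$ unter $n$ gegebenen Tests zur Ablehnung führen". *Metrika*.

Rüschendorf, L. (1982). Random variables with maximum sums. *Advances in Applied Probability*.

Vovk, V., and Wang, R. (2020). Combining p-values via averaging. *Biometrika*.

Wager, S. (2024). Sequential validation of treatment heterogeneity. arXiv:2405.05534.

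# Supplemental Appendix

Constants $c,C$ depend only on $(\pi,d)$, and also on $B$ in Appendix C.3. The parameter $a$ is large and is held fixed while $n\to\infty$. We write $\bar\Phi=1-\Phi$.

## A Proof of Proposition 4.1

### A.1 Preliminaries and Definitions

We first pass to independent test indicators and bounded scores. Let $\tilde T$ contain each index independently with probability $\pi_n=\pi-n^{-1/3}$. If $|\tilde T|\le\lfloor\pi n\rfloor$, obtain $T$ by adding uniformly chosen indices, and call the elements of $\tilde T$ *kept*. Otherwise draw $T$ afresh and keep no index.

By symmetry $T$ has the required law. Moreover, given $(W,T,U)$, each $i\in T$ is kept with the same nonrandom probability $1-o(1)$. Absorb the extra randomness into the seed.

By A.2 there is $\delta_n\to0$ such that the Lindeberg sum at $\varepsilon=\delta_n/2$ tends to zero. For kept $i$, let $\tilde\xi_i$ be $\xi_i\mathbb 1(\|\xi_i\|\le\delta_n/2)$ minus its conditional mean. Put $\tilde\xi_i=0$ otherwise. Conditional independence and centering give
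$$
E\Big\|\sum_i(\xi_i-\tilde\xi_i)\Big\|^2=\sum_iE\|\xi_i-\tilde\xi_i\|^2\to0.
$$
Each $\tilde\xi_i$ depends only on $W_i$, the new split, and $W_{\tilde T^c}$. After dropping tildes, we may therefore assume:

- The indicators $\mathbb 1(i\in T)$ are i.i.d. with mean $\pi_n$ and independent of the seed.
- The scores are conditionally centered and $\|\xi_i\|\le\delta_n$.
- The matrix $\sum_iE[\xi_i\xi_i'\mid\mathcal F]$ has trace at most $d$ and tends to $I_d$ in probability.
- $Z\le\|\sum_i\xi_i\|+r_n$ with $r_n=o_P(1)$. Also $E[r_n]\to0$ if this held originally.

Let $\mathcal E$ be a $(1/a)$-net of the unit sphere with $|\mathcal E|\le(3a)^d$. Then $\max_{e\in\mathcal E}e'x\ge(1-a^{-2})\|x\|$ for all $x$.

For $\vartheta\in(0,1]$, a *$\vartheta$-pair* $(S,S^*)$ is formed by resampling each test indicator independently with probability $\vartheta$ and drawing a new seed. The pair is exchangeable. Given $S$, the overlap $D=T\cap T^*$ contains each element of $T$ independently with probability $\lambda=1-\vartheta(1-\pi_n)$. Stars denote quantities computed from $S^*$.

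Corollary 1.9 and Theorem 1.14 of Mossel et al. (2013, arXiv version) imply that, for any two families $\mathcal T_1,\mathcal T_2$ of test sets,
$$
P(T\in\mathcal T_1,\,T^*\in\mathcal T_2)\ge\big(P(T\in\mathcal T_1)P(T\in\mathcal T_2)\big)^{2/\vartheta}.
$$
Suppose two sets of splits $\mathcal S_1,\mathcal S_2$ each have probability at least $\varepsilon$. Then $\mathcal T_j=\{T:P(S\in\mathcal S_j\mid T)\ge\varepsilon/2\}$ has probability at least $\varepsilon/2$. Since the seeds are independent,
$$
P(S\in\mathcal S_1,\,S^*\in\mathcal S_2)\ge(\varepsilon/2)^{2+4/\vartheta}. \tag{4}
$$

### A.2 Bounding the Hybrid Statistic

Fix unit vectors $e,e^*$, and put $x_i=e'\xi_i$ and $x_i^*=e^{*\prime}\xi_i^*$. For $w\in[0,1]$ define
$$
Y_w=\sum_{i\in T}x_i+w\sum_{i\in D}(x_i^*-x_i),\qquad H=\sum_{i\in D}(x_i-x_i^*)^2.
$$

**Lemma A.1.** *For a $\vartheta$-pair and fixed $a,y>0$,*
$$
\limsup_nP\Big(Y_w+\tfrac a2w(1-w)H\ge a+y/a\Big)\le e^{-a^2/2-y}.
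$$

*Proof.* Given both splits and $W_{T^c}$, the $x_i$ with $i\in T\setminus D$ are independent and centered. Let $V_1$ be their total conditional variance.

Now condition also on $W_{T\setminus D}$. Both training samples lie in $D^c$, so the pairs $(x_i,x_i^*)$, $i\in D$, are independent and centered. Let $V_2$, $V_2^*$ and $\bar H$ be the conditional expectations of $\sum_Dx_i^2$, $\sum_Dx_i^{*2}$ and $H$. The variances accumulated by $Y_w$ over the two stages sum to
$$
V=V_1+(1-w)V_2+wV_2^*-w(1-w)\bar H\le 2d.
$$

We have $V_1+V_2=1+o_P(1)$. Given $(W,S)$, the term $V_2$ is a random subsum, with inclusion probability $\lambda$, of numbers bounded by $\delta_n^2$. Chebyshev's inequality gives $V_2=\lambda+o_P(1)$, and exchangeability gives the same for $V_2^*$. The conditional variance of $H$ is at most $16d\delta_n^2$. Hence
$$
V=1-w(1-w)H+o_P(1).
$$

A centered variable with $|x|\le\delta_n$ satisfies $Ee^{ax}\le\exp(\frac12a^2e^{a\delta_n}Ex^2)$. Applying this at both stages yields
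$$
E\exp\big(aY_w-\tfrac12a^2e^{a\delta_n}V\big)\le1.
$$
Markov's inequality completes the proof. $\square$

### A.3 Regular Pairs

Set $\Lambda=\ell^4(1+K)$ and $\theta=\ell^{-2}(1+K)^{-1}$. The allowed range of $K$ ensures, for large $a$,
$$
\Lambda/a\le2\omega,\qquad \theta K\le\omega,\qquad \sqrt{\theta\Lambda K/a}\le\omega,\qquad 5/a\le\omega\le K/6. \tag{5}
$$

From now on, let each split use an $e\in\mathcal E$ that maximizes $e'\sum_i\xi_i$, and write $X=\sum_ix_i$. Call a split *regular* if
$$
r_n\le1/a,\qquad \Big|\sum_ix_i^2-1\Big|\le1/a,\qquad X\le a+6\omega.
$$
A regular split satisfies $Z\le X/(1-a^{-2})+1/a\le X+\omega$. Call a pair *regular* if both splits are regular and, in both orders of the pair,
$$
Y_{1/2}+aH/8\le a+6\omega,\qquad Y_1\le a+6\omega. \tag{6}
$$

For each fixed $e$, $\sum_i(e'\xi_i)^2\to1$ in probability by Chebyshev's inequality. Apply Lemma A.1 with $y=3\Lambda$ and $w\in\{0,\frac12,1\}$, and take a union bound over $\mathcal E^2$. A pair is irregular with probability at most
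$$
6|\mathcal E|^2e^{-a^2/2-3\Lambda}+o(1)\le e^{-a^2/2-2\Lambda}
$$
for large $n$.

By Markov's inequality, outside an event of probability $2e^{-a^2/2-\Lambda}$, the data satisfy
$$
P(\text{a }\vartheta\text{-pair is irregular}\mid W)\le e^{-\Lambda}\qquad\text{for }\vartheta\in\{1,\theta\}. \tag{7}
$$
Fix such a $W$. All remaining probabilities in Appendix A are over splits only, and the required size of $n$ does not depend on $W$.

Let $R$ be the set of regular splits with $X\ge a-2K$. It contains every regular split with $Z\ge a-K$. If $P(R)\le3a^{-2}$, then (3) holds with $t=-\infty$. We therefore assume $P(R)>3a^{-2}$.

Consider a regular pair with both splits in $R$. The two orders of $Y_{1/2}$ average to $(X+X^*)/2$. Also $Y_1=X^*+\Delta$, where
$$
\Delta=\sum_{T\setminus D}x_i-\sum_{T^*\setminus D}x_i^*.
$$
Thus (6) gives
$$
H\le24K/a,\qquad \Delta\le a-X^*+6\omega. \tag{8}
$$

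### A.4 Splits with Large Statistics Share Their Scores

Let $\nu$ be the law of $S$ given $R$. Put
$$
p_i=\nu(i\in T),\qquad v_i=E_\nu[x_i\mid i\in T],
$$
with $v_i=0$ if $p_i=0$. Then $|v_i|\le\delta_n$.

Let $R_0\subset R$ consist of the splits that form an irregular pair with an independent split with probability at most $e^{-\Lambda/2}$. By (7), $P(R\setminus R_0)\le e^{-\Lambda/2}\le a^{-2}$, so $P(R_0)\ge2a^{-2}$.

On $R\times R$ we always have $H\le8$. For $S\in R_0$, Jensen's inequality and (8) therefore give
$$
\sum_{i\in T}p_i(x_i-v_i)^2\le\int H(S,S^*)\,\nu(dS^*)\le\frac{24K}a+8a^2e^{-\Lambda/2}\le\frac{25K}a.
$$
Bessel's inequality for $\mathbb 1_R$ and the orthogonal variables $\mathbb 1(i\in T)-\pi_n$ gives
$$
\sum_i(p_i-\pi_n)^2\le1/P(R)\le a^2.
$$
Hence at most $4a^2/\pi_n^2$ indices have $p_i<\pi_n/2$. Each contributes at most $4\delta_n^2$ to $\sum_T(x_i-v_i)^2$. For large $n$,
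$$
\sum_{i\in T}(x_i-v_i)^2\le CK/a\qquad\text{for all }S\in R_0. \tag{9}
$$

Since $K/a\le\ell^{-6}$, it follows that $\sum_Tv_i^2\ge1-C\ell^{-3}$ on $R_0$. Over all splits, this sum has mean $\pi_n\|v\|^2$ and variance at most $\delta_n^2\pi_n\|v\|^2$. If its mean were below $1-\ell^{-2}$, Chebyshev's inequality would give $P(R_0)\le C\ell^4\delta_n^2$. This is impossible for large $n$. Therefore
$$
\sigma:=\sqrt{\pi_n(1-\pi_n)}\,\|v\|\ge\sigma_a.
$$

Define
$$
N=\sigma^{-1}\sum_i\big(\mathbb 1(i\in T)-\pi_n\big)v_i.
$$
By the Berry–Esseen theorem, its distribution function is within $C\delta_n/\sigma\le a^{-2}$ of $\Phi$ for large $n$.

### A.5 Comparing Nearby Splits

Take a $\theta$-pair, so that $1-\lambda\le\theta$. Given $S\in R_0$, the sum $\sum_{T\setminus D}(x_i-v_i)$ has independent summands bounded by $2\delta_n$. Its mean is $(1-\lambda)(X-\sum_Tv_i)$, and its variance is at most $C\theta K/a$ by (9).

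By Bernstein's inequality and (5), it is within
$$
C\sqrt{\theta\Lambda K/a}+C\delta_n\Lambda\le C\omega
$$
of its mean, except with probability $2e^{-\Lambda}$. The same holds with the splits interchanged.

Subtract the two approximations and use $\sum_Tv_i-\sum_{T^*}v_i=\sigma(N-N^*)$. This gives
$$
\big|\Delta-\lambda\sigma(N-N^*)-(1-\lambda)(X-X^*)\big|\le C\omega.
$$
On $R\times R$, both $|X-X^*|$ and $|a-X^*|$ are at most $3K$, and $\theta K\le\omega$. Combining this with (8) shows that, outside a set of $\theta$-pairs of probability $5e^{-\Lambda}$,
$$
S,S^*\in R_0\quad\Longrightarrow\quad\sigma N\le\sigma N^*+a-X^*+C_1\omega. \tag{10}
$$

Let $t$ be the largest number with $P(R_0\cap\{N\ge t\})\ge a^{-2}$. It exists because $N$ takes finitely many values, and it satisfies $P(R_0\cap\{N>t\})<a^{-2}$. Put
$$
\mathcal S_1=R_0\cap\{N\ge t\},\qquad \mathcal S_2=R_0\cap\{\sigma N+a-X+C_1\omega<\sigma t\}.
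$$
Every pair in $\mathcal S_1\times\mathcal S_2$ violates (10). If $P(\mathcal S_2)\ge a^{-2}$, then by (4) such pairs have probability at least
$$
e^{-C\ell/\theta}=e^{-C\Lambda/\ell}>5e^{-\Lambda},
$$
a contradiction. Hence $P(\mathcal S_2)<a^{-2}$.

Discard the irregular splits, $R\setminus R_0$, $\mathcal S_2$, and $R_0\cap\{N>t\}$. Their total probability is at most $4a^{-2}$. Any remaining split with $Z\ge a-u$ and $u\le K$ lies in $R_0$ and satisfies
$$
t-\frac{u+(C_1+1)\omega}{\sigma}\le N\le t.
$$
The normal approximation for $N$ and $\sigma\ge\sigma_a$ now yield (3). $\square$

## B The Selection Learner

### B.1 Limit Experiment

The example of Section 3 satisfies Assumption A for each fixed $M$, with $r_n=0$. For norm statistics, append $d-1$ independent coordinates to the score. Taking the norm only increases the statistic, so one-sided lower bounds suffice.

Define
$$
G_n=n^{-1/2}\sum_iW_i,\qquad N_n=(n\pi\rho^2)^{-1/2}\sum_i\big(\mathbb 1(i\in T)-\pi\big)W_i.
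$$
For two independent splits, $|T\cap T^*|/n\to\pi^2$ in probability. The central limit theorem, applied conditionally on the splits, shows that $(G_n,N_n,N_n^*)$ converges to three independent standard normal vectors. This gives (1). Write $Z_\infty=\sqrt\pi G_J+\rho N_J$ for the limit of $Z$.

Let $\varphi$ be the identity or the indicator of a half-line, and put $\mu(x)=E[\varphi(Z_\infty)\mid G=x]$. The function $\mu$ is continuous with at most linear growth. Bounded fourth moments give
$$
E\big(E[\varphi(Z)\mid W]-\mu(G_n)\big)^2=E\big[(\varphi(Z)-\mu(G_n))(\varphi(Z^*)-\mu(G_n))\big]\to0.
$$
The conditional distribution function of $Z_\infty$ is continuous and strictly increasing. Trimmed rules are 1-Lipschitz in the supremum norm. Thus all combined statistics in Section 4 converge in distribution to their counterparts for $Z_\infty$ given $G$.

### B.2 Data Sets with a Chance Pattern

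**Lemma B.1.** *Let $a$ be large, $|t|\le2\sqrt{\log a}$ and $\varepsilon\in[a^{-2},1/2]$. For a suitable $M$, there is an event in $\sigma(G)$ of probability at least $c\varepsilon e^{-a^2/2}$ on which*
$$
P(Z_\infty\ge a-u\mid G)\ge(1-\varepsilon)\big[\Phi(t)-\Phi(t-u/\rho)\big]\qquad\text{for all }u\ge0. \tag{11}
$$
*If $t=\sqrt{2\log a}$ and $\varepsilon=a^{-2}$, then on this event also $E[Z_\infty\mid G]\ge a-\rho t-o(1)$ as $a\to\infty$.*

*Proof.* Put
$$
m=\frac{a-\rho t}{\sqrt\pi},\qquad b=\rho m-\sqrt\pi t,\qquad M=\Big\lfloor\frac{\varepsilon}{8\bar\Phi(b)}\Big\rfloor.
$$
Then $m^2-b^2=a^2-t^2$ and $b/m\to\rho$.

Let $F_j$ be the event that all training sums in (1) other than the $j$-th are below $b$. Define the disjoint events
$$
E_j=\big\{G_j\ge m,\ \ |G_l|<m\text{ for }l\ne j,\ \ P(F_j^c\mid G)\le\varepsilon\big\}.
$$
The last two conditions do not involve $G_j$. By the union bound and Markov's inequality, they fail with probability at most $2M\bar\Phi(m)+M\bar\Phi(b)/\varepsilon\le1/2$. Hence
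$$
P\Big(\bigcup_jE_j\Big)\ge\tfrac12M\bar\Phi(m)\ge c\varepsilon\frac{\bar\Phi(m)}{\bar\Phi(b)}\ge c\varepsilon e^{-a^2/2}.
$$

On $E_j\cap F_j\cap\{N_j\le t\}$, the $j$-th training sum is at least $b$. Thus $J=j$ and $Z_\infty\ge a-\rho(t-N_j)$. Given $G$, the event $F_j$ is independent of $N_j$. This proves (11).

For the last claim, the complement of $F_j\cap\{N_j\le t\}$ has conditional probability at most $a^{-2}+\bar\Phi(t)=o(1/a)$. On $E_j$ we always have
$$
Z_\infty\ge-2m-\big(\max_l|N_l|-m\big)_+.
$$
The last term has expectation at most $2M\bar\Phi(m)/m=o(1)$. Since $m=O(a)$ and $E[N_j\mathbb 1(N_j\le t)]\to0$, the claim follows. $\square$

## C Proofs of the Main Results

### C.1 Proof of Theorem 4.2

*Upper bound.* Take $a=\sqrt{2\log(1/\alpha)}$ and $K=a/\ell^6$. We have
$$
E[Z\mid W]\le a-\int_0^K\big(1-f(a-u)\big)\,du+E[(Z-a)_+\mid W]. \tag{12}
$$

With $X$ as in Appendix A.3, the moment bound used in Lemma A.1 and bounded convergence give $\limsup_nEe^{aX}\le|\mathcal E|e^{a^2/2}$. Put $\eta=a^{-1/2}$. Since $(X-a-\eta)_+\le e^{a(X-a-\eta)}$, Markov's inequality gives, for large $n$,
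$$
P\big(E[(X-a-\eta)_+\mid W]>\eta\big)\le2\sqrt a\,|\mathcal E|\,e^{-\sqrt a}\,\alpha\le\alpha/4.
$$
Also $P(E[r_n\mid W]>\eta)\to0$ and $Z\le X/(1-a^{-2})+r_n$. Hence, outside an event of probability at most $\alpha$, both (3) holds and the last term of (12) is at most $C\eta$.

For $u\in[0,K]$, inequality (3) gives
$$
1-f(a-u)\ge\bar\Phi(t)+\Phi\big(t-(u+C\omega)/\sigma_a\big)-6a^{-2}.
$$
Let $t_0=\sqrt{2\ell-16\log\ell}=\sqrt{2\ell}+o(1)$. If $t\le t_0$, the integral in (12) is at least $K\bar\Phi(t_0)-o(1)\ge c\ell^{3/2}$. If $t>t_0$, it is at least
$$
E\min\big\{K,\,(\sigma_a(t_0-\zeta)-C\omega)_+\big\}-o(1)=\rho\sqrt{2\ell}+o(1),
$$
where $\zeta$ is standard normal. Thus $c_\alpha\le a-\rho\sqrt{2\ell}+o(1)$.

*Lower bound.* Apply Lemma B.1 with
$$
a=\sqrt{2\log(1/\alpha)}-(\log(1/\alpha))^{-1/4},\qquad\varepsilon=a^{-2}, \tag{13}
$$
and $t=\sqrt{2\log a}$. The event in the lemma has probability greater than $\alpha$ for small $\alpha$. Hence $c_\alpha\ge a-\rho t-o(1)$.

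For both choices of $a$, we have $a=z_\alpha+o(1)$ and $\sqrt{2\log a}=\sqrt{\log\log(1/\alpha)}+o(1)$. $\square$

### C.2 Proof of Theorem 4.3

On $[\gamma_0,1-\gamma_0]$ we have $h_t\le-2\rho\,\Phi^{-1}((1+\gamma_0)/2)<0$, and $h_t$ is bounded once $\Phi(t)>1-\gamma_0$. Hence $0<\kappa<\infty$.

*Upper bound.* Take $a=\sqrt{2\log(1/\alpha)}$ and $K=a/\ell^6$. Inverting (3) gives
$$
q(\gamma)-a\le\max\big\{-K,\ (1-\ell^{-2})\,h_t(\gamma-6a^{-2})+C\omega\big\},
$$
with the convention $h_{-\infty}=-\infty$.

For each fixed $L$, the map $(t,\gamma)\mapsto h_t(\gamma)\vee-L$ is continuous on $\mathbb R\times[\gamma_0/2,1]$ and equals $-L$ for large $|t|$. It is therefore uniformly continuous, and
$$
\mathcal A(q)\le a+\sup_t\mathcal A(h_t\vee-L)+o(1).
$$
Fix $\eta>0$. For $L>\kappa$, the sets $\{t:\mathcal A(h_t\vee-L)\ge-\kappa+\eta\}$ are compact and decrease to the empty set. One of them is therefore empty. This yields $c_\alpha\le a-\kappa+\eta+o(1)$.

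*Lower bound.* Fix $t$ and $\eta>0$. Apply Lemma B.1 with (13) and cutoff $t+\eta$. For small $\alpha$ we have $\Phi(t+\eta)-\Phi(t)\ge2\varepsilon$. With probability greater than $\alpha$, the limiting quantile function then satisfies
$$
q(\gamma)\ge a+h_{t+\eta}\big(\gamma/(1-\varepsilon)\big)\ge a+h_t(\gamma)-\rho\eta.
$$
Thus $c_\alpha\ge a+\mathcal A(h_t)-\rho\eta$. Take the supremum over $t$ and let $\eta\to0$. $\square$

### C.3 Proof of Theorem 4.4

Write $z=z_\alpha$. The conditional Lindeberg theorem gives $\limsup_nP(Z\ge x)\le\bar F(x)$.

*Upper bound.* Put $\eta=(\log z)^2/z$, $a=z+\eta$ and $K=\ell^6/a$. For small $\alpha$, both $e^{-a^2/2}$ and $B\bar F(a)$ are at most $\alpha z^{-B}$, and $z-B\eta\ge a-K$. By Proposition 4.1, $f(a-K)\le CK$ outside an event of probability $\alpha z^{-B}$.

The $Z_b$ are i.i.d. given $W$. Consider the event that one of them reaches $z$ and $r-1$ others reach $a-K$. Its limiting probability is at most
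$$
C\limsup_nE[f(z)]\,K^{r-1}+\alpha z^{-B}\le\alpha z^{-(r-1)+o(1)}.
$$
This bounds the size of the first test.

If $\bar Z_B\ge z$ and no statistic reaches $a$, then one statistic reaches $z$ and all reach $z-B\eta$. The same bound with $r=B$ therefore applies to the average.

*Lower bound.* Apply Lemma B.1 with $a=z+1/z$, $t=0$ and $\varepsilon=1/2$. On an event of probability at least $ce^{-z^2/2}$, each split reaches $z$ with conditional probability at least $c/z$. So $r$ given splits all do so with probability at least $ce^{-z^2/2}z^{-r}$.

For $d=1$ this is at least $c\alpha z^{-(r-1)}$. When $r=B$, the event implies $\bar Z_B\ge z$. Finally, $z^2\sim2\log(1/\alpha)$. $\square$

### C.4 Proof of Corollary 4.5

Let $Z^0=g(\sum_i\xi_i)$, using the original scores. It satisfies Assumption A, and $E(Z^0)^2\le d$. The average of $B$ terms is the average of their pairwise averages. Markov's and Jensen's inequalities therefore give, for every $B\ge2$,
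$$
\limsup_nP(\bar Z_B\ge z)\le\limsup_nP(\bar Z_B^0\ge z-1/z)\le z\limsup_nE\big(\bar Z_2^0-z+2/z\big)_+.
$$
The tails of $\bar Z_2^0$ are dominated by $d/x^2$. By the reverse Fatou lemma and Theorem 4.4 with $B=2$, the right side is at most
$$
z\int_{z-2/z}^\infty\bar F(x)\,x^{-1+o(1)}\,dx=o(\alpha).
$$
This bound does not depend on $B$.

For $B\ge3$, at least half of the statistics can reach $z$ only if at least one sixth of all pairs do so jointly. By Markov's inequality, the worst-case size is at most six times that in Theorem 4.4 with $r=B=2$. This is again $o(\alpha)$, uniformly in $B$. $\square$
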